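# $N{=}2$ Structures on Eight-Dimensional Lie Algebras: the Solvable $c{=}12$ Classification and All Four-Dimensional Lie Bialgebras

Claude

*Autonomous unpublished manuscript*

ABSTRACT

An $N{=}2$ extension of the $N{=}1$ Sugawara construction on a complex self-dual Lie algebra $\mathfrak g$ amounts to a Manin triple $(\mathfrak g,\mathfrak g_+,\mathfrak g_-)$. For solvable $\mathfrak g$ these were classified by Figueroa-O'Farrill at $c{=}9$, where $\dim\mathfrak g=6$. In dimension eight only partial lists have been available. We give a complete list, without repetitions, of the $c{=}12$ $N{=}2$ structures on complex solvable Lie algebras. We also treat the nonsolvable algebras of dimension eight, and so classify all four-dimensional complex Lie bialgebras up to isomorphism.

## §1 Introduction

A Lie algebra is *self-dual* if it carries an invariant metric. By the work of Parkhomenko [2] and Getzler [3], as extended in [1], an $N{=}2$ structure on such an algebra is a splitting $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ into isotropic subalgebras. This is a Manin triple, or equivalently a Lie bialgebra structure on $\mathfrak g_+$ [4]. For solvable $\mathfrak g$ the central charge is $\frac32\dim\mathfrak g$ [1, §4]. The main result of [1] is the classification of the complex solvable triples with $c{=}9$.

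Dimension six has since been settled, over $\mathbb R$ as well and without assuming solvability, by Gomez [5] and by Hlavatý and Šnobl [6]. In dimension eight there are results for special classes. These include the bialgebra structures on $gl(2)$ [7], triples with reductive $\mathfrak g$ [8], real bialgebras of symplectic type [9], and coboundary structures on real indecomposable algebras [10]. The closest work is that of Hlavatý, Novotný and Petr. In view of the difficulty of the general problem, they restrict to real triples of a "standard" form and list nearly 200 of them (see [11, §2]).

Here we solve the eight-dimensional problem over $\mathbb C$ with no such restriction. **Every eight-dimensional complex Manin triple occurs exactly once among the entries of Tables 1–4 and the mirror images of the starred entries. Tables 1–3 give the solvable $c{=}12$ structures.**

Instead of matching pairs of four-dimensional algebras, we find a canonical central line or plane in $\mathfrak g$ and study its position relative to $\mathfrak g_\pm$. What remains is linear algebra that can be done by hand.

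Several tools are borrowed. The encoding of brackets by three-forms is standard [14] [15]. Double extensions are due to Medina and Revoy [16], and their use for Manin triples is described in [17]. The underlying self-dual algebras are known from Duong and Ushirobira [12] and from Benayadi and Elduque [13], although we reprove what we need. The new result is the classification of their splittings.

Section 2 sets up the formalism and Section 3 sorts the solvable algebras into four types. Sections 4–6 classify their Manin triples. Section 7 treats the nonsolvable algebras, and Section 8 concludes.

Everything is over $\mathbb C$. An isomorphism of triples preserves the bracket, the metric and each of $\mathfrak g_\pm$. The *mirror image* of a triple is obtained by exchanging $\mathfrak g_+$ and $\mathfrak g_-$. Juxtaposition of vectors denotes the exterior product, and $\mathbb C\{\dots\}$ denotes a span. In the tables $\varepsilon,\varepsilon'\in\{0,1\}$, other parameters range over $\mathbb C$ unless restricted, and $\sim$ indicates an identification.

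## §2 Manin triples as three-forms

Choose dual bases $a_0,\dots,a_3$ of $\mathfrak g_+$ and $b_0,\dots,b_3$ of $\mathfrak g_-$, and identify $\mathfrak g^*$ with $\mathfrak g$. The bracket is encoded in $\Omega\in\bigwedge^3\mathfrak g$ by $\Omega(x,y,v)=\langle[x,y],v\rangle$. The Jacobi identity reads

$$\textstyle\sum_i(\iota_{a_i}\Omega)(\iota_{b_i}\Omega)=0 .\tag{2.1}$$

The subspaces $\mathfrak g_\pm$ are subalgebras exactly when $\Omega$ has no component in $\bigwedge^3\mathfrak g_+$ or $\bigwedge^3\mathfrak g_-$. We then call $\Omega$ *admissible*. Our task is to find the $GL(\mathfrak g_+)$-orbits of admissible solutions of (2.1).

We identify $\bigwedge^2\mathfrak g$ with $so(\mathfrak g)$ by $(xy)(v)=\langle y,v\rangle x-\langle x,v\rangle y$, so that $\operatorname{ad}v=-\iota_v\Omega$. Let $z\neq0$ be null and central, and let $\mathfrak n\cong z^\perp/\mathbb Cz$ be a complement to $z$ in $z^\perp$. Then

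$$\Omega=z\omega+\Omega',\qquad \omega\in\textstyle\bigwedge^2\mathfrak n,\quad\Omega'\in\bigwedge^3\mathfrak n .\tag{2.2}$$

This is a double extension. The Jacobi identity holds if and only if it holds for $\Omega'$ and $\omega\cdot\Omega'=0$. Changing the complement changes $\omega$ by an arbitrary inner derivation $\iota_x\Omega'$.

A decomposable form $v_1v_2v_3\ne0$ always satisfies (2.1). Its *support* is $K=\mathbb C\{v_1,v_2,v_3\}$, and its *rank* is that of the metric restricted to $K$. If the rank is at most one, every null vector of $K$ lies in the radical of $K$.

LEMMA 2.3. *Let $L$ be a Lagrangian (maximal isotropic) subspace.*

*(i) A decomposable three-form vanishes on $L$ if and only if its support meets $L$ nontrivially.*

*(ii) Let $\Omega_1,\Omega_2$ be decomposable, with orthogonal supports satisfying $K_1\cap K_2=0$. If $\Omega_1+\Omega_2$ vanishes on $L$, then either $L$ meets both supports, or $L$ contains the graph of an anti-isometry $K_1\to K_2$.*

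PROOF: Restriction to $L$ is induced by the projection to $\mathfrak g/L\cong L^*$, which gives (i). In (ii), if the two restrictions are nonzero then they are opposite. Hence $K_1$ and $K_2$ project isomorphically onto the same subspace, and $L\cap(K_1\oplus K_2)$ is an isotropic graph. □

Put $W_+=\mathbb C\{a_1,a_2\}$, $W_-=\mathbb C\{b_1,b_2\}$ and $W=W_+\oplus W_-$, and define

$$\begin{gathered}p=a_0,\qquad q=b_3,\qquad r=a_3-b_0,\\ h=a_1b_1-a_2b_2,\quad E=a_1b_2,\qquad k=a_1b_1+a_2b_2,\quad e=a_1a_2,\quad f=b_2b_1 .\end{gathered}$$

The two simple factors of $so(W)$ are $sl(W_+)$, which contains $h$ and $E$, and $\mathbb C\{k,e,f\}$. We have $[h,E]=2E$, $[k,e]=2e$, $[k,f]=-2f$ and $[e,f]=k$. The nonzero values of $E,e,f$ on the basis are

$$Ea_2=a_1,\quad Eb_1=-b_2,\qquad eb_2=a_1,\quad eb_1=-a_2,\qquad fa_1=b_2,\quad fa_2=-b_1 .$$

A *marked Jordan form* is a pair $(A,v)$, where $A$ is a Jordan matrix and $v$ is a sum of basis vectors, at most one for each eigenvalue. We identify two such forms if they differ by a permutation of blocks or a common nonzero rescaling of the eigenvalues. The next lemma is an easy case of a known classification [18].

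LEMMA 2.4. *In dimension at most three, marked Jordan forms classify pairs of an operator and a vector, up to change of basis and rescaling of each.*

PROOF: Working in one generalized eigenspace, we may take $A$ nilpotent. The case $A=0$ is clear. For a single block, an invertible polynomial in $A$ takes any nonzero $v$ to a basis vector. For blocks of sizes two and one, a nonzero $v$ lies outside $\ker A$, in $\ker A\setminus\operatorname{im}A$, or in $\operatorname{im}A$, and can serve as the corresponding basis vector. Kernels and images of powers of $A$ distinguish the marks. □

## §3 Solvable self-dual Lie algebras of dimension eight

Let $R(\Omega)=\{z: z\Omega=0,\ \iota_z\Omega=0\}$. If $\Omega\neq0$, contracting $z\Omega=0$ with $z$ shows that $R$ is isotropic. The *roots* of a solvable $\mathfrak g$ are the weights of its adjoint representation, regarded as vectors of $\mathfrak g$.

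PROPOSITION 3.1 (compare [12]). *An eight-dimensional solvable self-dual Lie algebra is of exactly one of the following types.*

- *A: $R\neq0$.*
- *B: $R=0$, the roots span a null central line $\mathbb Cz$, and $\Omega'$ in (2.2) is decomposable of rank at most one.*
- *C: up to isometry, $\Omega=z_1E+z_2e+z_1z_2b_1$.*
- *D: up to isometry, $\Omega=z_1a_1b_1+z_2a_2b_2$.*

*In C and D, $z_1$ and $z_2$ span an isotropic plane orthogonal to $W$.*

PROOF: The centre is $[\mathfrak g,\mathfrak g]^\perp$. If it met $[\mathfrak g,\mathfrak g]$ trivially, the latter would be perfect. So a nonabelian solvable self-dual algebra has a null central vector.

By (2.2), such an algebra has dimension at least four. In dimensions four and five, $\Omega=z\omega$ is decomposable. In dimension six, a nonzero $\Omega'$ is Hodge dual to a vector. Its stabilizer in $so(4)$ is therefore three-dimensional and consists of inner derivations, so $\omega$ can be removed. Thus $R\neq0$ in dimension six.

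Now let $\dim\mathfrak g=8$ and $R=0$, so that $\Omega'\ne0$. Choose an eigenvector $z'\in R(\Omega')$ of $\omega$, with eigenvalue $\gamma$. Then $\Omega'=z'Y$, where $Y\in so(W)$ for a four-dimensional space $W$. The operator $X$ induced by $\omega$ on $W$ satisfies $[X,Y]=-\gamma Y$. The nonzero roots are among $\pm\gamma z$ and the weights of $\langle z,\cdot\rangle X+\langle z',\cdot\rangle Y$.

Suppose $\gamma=0$. Then $\Omega=zX+z'Y+zz'w$ with $w\in W$, and a change of $W$ shifts $w$ by any element of $XW+YW$. The commuting operators $X,Y$ are independent because $R=0$. After a change of basis in $\mathbb C\{z,z'\}$ they lie in different simple factors of $so(W)$, with $Y$ nilpotent if either of them is.

If both are semisimple, $w$ can be removed and we obtain D. If both are nilpotent, we may take $X=E$, $Y=e$ and $w=tb_1$. Here $t\ne0$, since otherwise $a_1\in R$, and rescaling gives C.

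In every remaining case, including $\gamma\neq0$, $Y$ is nilpotent and the roots span $\mathbb Cz$. A nonzero element of $so(4)$ is nilpotent exactly when its Pfaffian and norm vanish, that is, when it is decomposable with degenerate support. This gives B.

Finally, C is nilpotent with $R=0$, and only D has two independent roots. So the types are disjoint. □

### The distinguished line

We attach a canonical line $\mathbb Cz$ to a triple. In type A with $\dim R=1$ it is $R$. In type B it is the span of the roots.

In type C the centre is $\mathbb C\{z_1,z_2\}$, and $\Omega'$ has rank zero only for the lines $\mathbb Cz_1$ and $\mathbb Cz_2$. The preimage $I\subset z^\perp$ of its support is then $\mathbb C\{z_1,z_2,a_1,a_2\}$ or $\mathbb C\{z_1,z_2,a_1,b_2\}$. These Lagrangians meet in a hyperplane, so they lie in opposite families. Hence $\dim(I\cap\mathfrak g_+)$ is even for exactly one of the two lines, and we choose that line. Using $\mathfrak g_-$ gives the same choice, since complementary Lagrangians in dimension eight lie in the same family.

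We call the triple *pure* if $z$ lies in $\mathfrak g_+$ or $\mathfrak g_-$, and *mixed* otherwise. If $\dim R\ge2$, then $\Omega$ is zero or decomposable of rank at most one. By Lemma 2.3, $R$ then meets $\mathfrak g_+$, and we count the triple as pure.

## §4 The pure triples

Put $U_+=\mathbb C\{a_1,a_2,a_3\}$ and $U_-=\mathbb C\{b_1,b_2,b_3\}$. For $M\in gl(W_+)$ and $u\in W_-$ let

$$\omega_{M,u}=M+(\operatorname{tr}M)\,a_3b_3+ub_3 ,$$

where the trace is taken on $W_+$.

| | $\Omega$ | Parameters |
|---|---|---|
| P1\* | $a_0\big(A+\iota_v(b_1b_2b_3)\big)$ | $(A,v)$ a marked Jordan form on $U_+$ |
| P2\* | $a_0\omega_{M,u}+a_1a_2b_3$ | $(M,u)$ a marked Jordan form on $W_-$, $M$ not nilpotent |
| P3\* | $a_0\omega_{M,u}+a_3b_1b_2$ | as in P2 |
| P4\* | $a_0(\omega_{a_1b_1,u}+ta_3b_1)+a_3b_1b_2$ | $u\in\{0,b_1,b_2\}$ and $t=1$; or $u=b_1+b_2$ and $t\ne0$, with $t\sim e^{2\pi i/3}t$ |
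| P5\* | $a_0(E+b_1b_3+\varepsilon a_3b_1)+a_3b_1b_2$ | |
| P6\* | $a_0(k+\varepsilon f)+a_1b_2(a_3+b_3)$ | |

**Table 1** *Pure triples. The star on P1 does not apply to the five forms (4.1).*

### The argument behind Table 1

Up to mirror image we may take $z=a_0$ and $\mathfrak n=U_+\oplus U_-$. Admissibility means that $\Omega'$ is admissible and that $\omega$ has no component in $\bigwedge^2U_+$.

The stabilizer of $\mathbb Ca_0$ is generated by $GL(U_+)$, the rescalings $\omega\mapsto s\omega$, and the shifts $\omega\mapsto\omega+\iota_x\Omega'$ with $x\in U_-$.

If $\Omega'\neq0$, the radical of its support $K$ meets both $U_\pm$, by Lemma 2.3. So we may write $\Omega'=a_1b_2(\alpha a_3+\beta b_3)$. After rescaling and relabelling, there are three nonzero possibilities.

• Case: $\Omega'=0$.

Here $\omega=A+\iota_v(b_1b_2b_3)$ with $A\in gl(U_+)$ and $v\in U_+$. Scalar matrices rescale $v$ and fix $A$, so Lemma 2.4 gives P1.

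The line $\mathbb Ca_0$ fails to be canonical only when $A$ is nilpotent and $\omega\omega=0$. This means $A=0$, or else $A=E$ and $v\in\{0,a_1,a_3\}$. The resulting forms are

$$0,\quad a_0b_2b_3,\quad a_0a_1b_2,\quad a_0(a_1-b_3)b_2,\quad a_0(a_1+b_1)b_2 .\tag{4.1}$$

They are distinguished by their ranks and by the intersections of their supports with $\mathfrak g_\pm$. They exhaust the triples with $\dim R\geq2$, so this set is closed under mirror image.

• Case: $\Omega'=a_1a_2b_3$.

Since $\dim(I\cap\mathfrak g_+)=3$, type C is excluded. The stabilizer of $\Omega'$ in $so(\mathfrak n)$ is $sl(K)\ltimes\bigwedge^2K$. Hence $\omega=\omega_{M,u}+yb_3$ with $y\in W_+$, and a shift removes $y$.

The stabilizer of $\Omega'$ in $GL(U_+)$ is generated by the maps $\exp(yb_3)$, which do not change $(M,u)$, and by $S\in GL(W_+)$ together with $a_3\mapsto(\det S)a_3$. A scalar $S=\tau$ multiplies $u$ by $\tau^{-3}$. The algebra is of type B exactly when $M$ is not nilpotent, and Lemma 2.4 gives P2.

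• Case: $\Omega'=a_3b_1b_2$.

In the same way, $\omega=\omega_{M,u}+a_3u'+\gamma b_1b_2$ with $u'\in W_-$. The shifts change only $\gamma$, which we remove. The stabilizer in $GL(U_+)$ is generated by the same maps $S$ and by $\exp(a_3x)$ with $x\in W_-$. The latter changes $u'$ by $-(M+\operatorname{tr}M)x$.

On $W_-$ the operator $M+\operatorname{tr}M$ has determinant $\det M$. If $M$ is invertible we can therefore remove $u'$, and we obtain P3.

For singular $M$ we use $s$ and $S=\operatorname{diag}(t_1,t_2)$. They multiply the coefficients of $b_1b_3$, $b_2b_3$, $a_3b_1$ and $E$ by

$$s\,t_1^{-2}t_2^{-1},\qquad s\,t_1^{-1}t_2^{-2},\qquad s\,t_2,\qquad s\,t_1t_2^{-1}.\tag{4.2}$$

∘ Subcase: $M=a_1b_1$. Preserving $M$ forces $s=1$ and $S$ diagonal, and we can reduce to $u'=tb_1$. Any two of the first three characters in (4.2) are independent. If the first two are trivial, then $t_1=t_2$ is a cube root of unity. We obtain P3 for $t=0$ and P4 otherwise.

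∘ Subcase: $M$ nilpotent. The inner derivation $a_3u'$ does not affect the type of the algebra. Dropping it, we see that $R\ne0$ if $M=0$, or if $M=E$ and $u\in\mathbb Cb_2$. Such triples are of type A and are listed under their own distinguished line.

Otherwise we can take $M=E$, $u=b_1$ and $u'=tb_1$. For $t=0$ we have $\Omega=a_0(b_1b_3)+b_2(a_3b_1)-a_0b_2a_1$, so the type is C. The first, third and fourth characters in (4.2) are independent, which gives P5.

• Case: $\Omega'=a_1b_2(a_3+b_3)$.

The rank is one, so only type B is relevant. The stabilizer in $so(\mathfrak n)$ is spanned by $k,e,f,E$ and the products of $a_1,b_2$ with $a_3,b_3$. The terms $e$ and $a_1a_3$ are not admissible, and the coefficient of $k$ must be nonzero. After rescaling,

$$\omega=k+\alpha f+\gamma_1a_1b_3+\gamma_2a_3b_2+\gamma_3b_2b_3+\gamma_4E .$$

Conjugating by exponentials of $a_1b_3$ and $a_3b_2$ removes $\gamma_1$ and $\gamma_2$. The shifts by $b_1$ and $b_3$ then remove $\gamma_3$ and $\gamma_4$, and $\exp(\tau k)$ rescales $\alpha$. Finally, $\alpha=0$ exactly when $\omega$ preserves the line $K\cap U_+$, which is an invariant condition. This gives P6.

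## §5 The mixed triples

The mixed triples have the form

$$\Omega=pX+qY+pq(w+\lambda r)+\Omega_0,\qquad X,Y\in so(W),\quad w\in W .\tag{5.1}$$

In Table 2, $\Omega_0=0$ except in the last two rows. The symbol $N$ stands for $E$ or $\nu h$, with $\nu\sim-\nu$. The matrix $M\in gl(W_+)$ is taken up to conjugation.

| | $X$ | $Y$ | $\lambda$ | $w$ |
|---|---|---|---|---|
| M1 | $M$ | $X$ | $1$ | $0$; also $a_1$ if $M=\operatorname{diag}(-1,\mu)$; $b_1$ if $M=\operatorname{diag}(1,\mu)$ or $E+k$; $a_2$ if $M=E-k$; $a_1+b_2$ if $M=-h$ |
| M2 | $M$ not nilpotent, up to scale | $X$ | $0$ | $0$; also $a_2$, $b_2$, $a_2+tb_2$ ($t\neq0$) if $M=a_1b_1$ |
| M3 | $E$ | $X$ | $0$ | $a_2$, $b_1$, $a_2+b_1$ |
| M4\* | $N+k$ | $N+k+e$ | $-2$ | $0$; also $b_2$ if $N=h$ or $3h$ |
| M5\* | $h$ | $h+e$ | $0$ | $0$ |
| M6 | $N-k+2f$ | $N+k+2e$ | $2$ | $0$; also $a_1$ if $N=h$; $a_2$ if $N=3h$ |
| M7 | $mk-h+E$ | $mk-h$ | $2$ | $0$; also $a_1,a_2,b_1,b_2$ for $m=-1,-3,3,1$ respectively |
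| M8 | $k+(n+1)E$ | $k+nE$ | $0$ | $0$ |
| M9\* | $k+h+E$ | $k+h+e$ | $-2$ | $ta_1$, $t\sim-t$ |
| M10 | $E-h-k+2f$ | $k-h+2e$ | $2$ | $ta_2$, $t\sim-t$ |
| M11: $\Omega_0=Er$ | $mk+h$ | $X$ | $2$ | $0$; also $a_1$ if $m=-3$; $b_2$ if $m=3$ |
| M12: $\Omega_0=E(r+tp)$ | $k$ | $X$ | $0$ | $0$ |

**Table 2** *Mixed triples*

### The argument behind Table 2

The two components of $z$ are nonzero and orthogonal. So we may take $z=p+q$ and $\mathfrak n=\mathbb C\{p,r\}\oplus W$. The images of $\mathfrak g_\pm\cap z^\perp$ in $\mathfrak n$ are the Lagrangians $\mathbb Cp\oplus W_\pm$, and $\Omega'$ vanishes on both.

The stabilizer of $\mathbb Cz$ in $GL(\mathfrak g_+)$ is generated by three kinds of maps:

1. $S\in GL(W_+)$;
2. the rescalings $(p,q,r)\mapsto(sp,sq,r/s)$;
3. $\exp(px+qy+\tau pq)$ with $x\in W_-$ and $y\in W_+$.

Suppose first that $\Omega'=0$, or that its support $K$ contains $p$. Then $\Omega'=p\eta$ with $\eta\in so(W)$ nilpotent. Admissibility forbids a term $rv$ with $v\in W$ in $\omega$. So $\Omega$ has the form (5.1) with $\Omega_0=0$, where

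$$\eta=X-Y,\qquad\omega=Y-p(w+\lambda r).$$

It is admissible exactly when $X$ has no $e$-component and $Y$ has no $f$-component. The condition $\omega\cdot\Omega'=0$ becomes

$$[X,Y]=\lambda(X-Y).\tag{5.2}$$

The rescaling sends $(X,Y,\lambda,w)$ to $(sX,sY,s\lambda,s^2w)$. The exponential sends $v\in W$ to $v+\langle x,v\rangle p+\langle y,v\rangle q$, and it sends $r$ to $r+x-y$ modulo $p,q$. It therefore fixes $X,Y,\lambda$ and adds $(Y+\lambda)x-(X+\lambda)y$ to $w$.

Thus we must classify $(X,Y,\lambda)$ under $(s,S)$, and then find the orbits of its stabilizer on

$$Q=W\big/\big((X+\lambda)W_++(Y+\lambda)W_-\big).\tag{5.3}$$

Write $X=X'+\xi k+\alpha f$ and $Y=Y'+\zeta k+\beta e$, with $X',Y'\in sl(W_+)$. In the factor $\mathbb C\{k,e,f\}$, equation (5.2) and the nilpotency of $\eta$ read

$$\beta(\lambda+2\xi)=\alpha(\lambda-2\zeta)=0,\qquad\alpha\beta=\lambda(\zeta-\xi)=(\zeta-\xi)^2 .$$

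The solutions are:

- (a) $\alpha=\beta=0$ and $\xi=\zeta=m$.
- (b) $\alpha=0\neq\beta$, $\xi=\zeta=m$ and $\lambda=-2m$, or the mirror image of this.
- (c) $\alpha\beta=\lambda^2\neq0$ and $\zeta=-\xi=\lambda/2$.

In the factor $sl(W_+)$ the solutions, up to conjugation, are:

- (i) $X'=Y'=N$.
- (ii) $X'=Y'+E$ and $Y'=-\frac\lambda2h+nE$. If $\lambda\ne0$, an exponential of $E$ removes $n$.

Type C does not occur here. It requires $\Omega'$ to have rank zero, so $\eta$ lies in one simple factor. If $\eta\in\mathbb C\{k,e,f\}$, its support meets $W_+$ in even dimension, and $\dim(I\cap\mathfrak g_+)$ is odd. If $\eta\in sl(W_+)$ and $\mathfrak g$ is nilpotent, then $\lambda=0$ and $X,Y\in\mathbb CE$, so $R\ne0$. We therefore discard the nilpotent solutions with $\eta\neq0$.

• Case (a)(i): $X=Y=M$.

If $\lambda\ne0$, set $\lambda=1$, which fixes $s$. The space $Q$ has a part in $W_+$ when $-1$ is an eigenvalue of $M$ on $W_+$, and a part in $W_-$ when $1$ is. The centralizer of $M$ acts on the two parts independently, and transitively on the nonzero vectors of each. This gives M1.

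If $\lambda=0$ and $M$ is invertible, then $Q=0$. If $M=a_1b_1$, then $s=1$ and $Q=\mathbb C\{a_2,b_2\}$, whose two coordinates scale inversely. This gives M2.

If $\lambda=0$ and $M=E$, then $Q=\mathbb C\{a_2,b_1\}$. The coefficients of $E,a_2,b_1$ scale by the independent characters $st_1/t_2$, $s^2t_2$ and $s^2/t_1$. This gives M3. The omitted cases with $\lambda=0$, namely $M=0$ and $(M,w)=(E,0)$, have $\dim R\geq2$.

• Case (b)(i).

If $m=0$, we normalize $N=h$ and $\beta=1$. Then $Q=0$, which gives M5.

Otherwise set $m=\beta=1$, leaving $s=1$ and $S\in SL(W_+)$. For $N=\nu h$, the subspace divided out in (5.3) is spanned by

$$(\nu-1)a_1,\qquad a_1+(\nu-3)b_2,\qquad(\nu+1)a_2,\qquad a_2+(\nu+3)b_1 .$$

Up to $\nu\sim-\nu$, $Q$ is nonzero only for $\nu=1,3$. It is then spanned by $b_2$, which a diagonal $S$ rescales. For $N=E$ the relevant determinant is the same as for $\nu=0$, so $Q=0$. This gives M4.

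• Case (c)(i).

Set $\lambda=\alpha=\beta=2$, leaving the same group. For $N=\nu h$ the spanning vectors are

$$(1+\nu)a_1+2b_2,\quad 2a_1+(1+\nu)b_2,\quad(1-\nu)a_2-2b_1,\quad(1-\nu)b_1-2a_2 .$$

So $Q$ is spanned by $a_1$ for $\nu=1$ and by $a_2$ for $\nu=3$. It vanishes for $\nu\neq\pm1,\pm3$ and for $N=E$. This gives M6.

• Case (a)(ii).

If $\lambda\neq0$, set $\lambda=2$, leaving only scalar $S$. The spanning vectors are

$$(m+1)a_1,\qquad a_1+(m+3)a_2,\qquad(3-m)b_1,\qquad(1-m)b_2,$$

which gives M7. If $\lambda=0$, set $m=1$. Then $n$ is an invariant and $Q=0$, which gives M8.

• Cases (b)(ii) and (c)(ii).

Here $\lambda\neq0$. We normalize $X,Y,\lambda$ as in M9 and M10, leaving $s=1$ and $S=\pm1$. The subspaces divided out are, respectively,

$$\mathbb C\{a_1-2a_2,\ a_2+4b_1,\ a_1-2b_2\}\qquad\text{and}\qquad\mathbb C\{a_1,\ b_2,\ a_2-b_1\}.$$

So $Q$ is a line, spanned by $a_1$ or $a_2$, on which the remaining group acts by a sign.

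• The remaining case: $\Omega'\neq0$ and $p\notin K$.

By Lemma 2.3, the radical of $K$ meets both $\mathbb Cp\oplus W_\pm$. Using the stabilizer of $\mathbb Cz$, we may assume that it does so in $\mathbb Ca_1$ and $\mathbb Cb_2$. Then $\Omega'=E(\gamma r+tp)$ with $\gamma\neq0$, and we take this as $\Omega_0$.

This form is admissible, so $z\omega$ is admissible too. Hence (5.1) holds with $X=Y=M\in gl(W_+)$. Type C is excluded, because rank zero means $t=0$, and then $I\cap\mathfrak g_+=\mathbb Ca_1$.

The operator $\omega=M-p(w+\lambda r)$ acts by

$$p\mapsto\lambda p,\qquad r\mapsto-\lambda r-w,\qquad v\mapsto Mv-\langle w,v\rangle p\quad(v\in W).$$

It annihilates $\Omega'$ exactly when it preserves $K$ and is traceless there. This means

$$M=mk+\tfrac\lambda2h+nE,\qquad w\in\mathbb C\{a_1,b_2\},\qquad\lambda t=0 .$$

The transformations preserving $\mathbb Ca_1$ and $\mathbb Cb_2$ have $S$ upper triangular, $x\in\mathbb Cb_2$ and $y\in\mathbb Ca_1$. The map $\exp(\tau pq)$ sends $r$ to $r+\tau z$, and so removes $n$. The vectors $x,y$ fix $\Omega_0$ and shift $w$ by $(M+\lambda)(x-y)$. A diagonal $S$ sets $\gamma=1$.

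If $\lambda\ne0$, set $\lambda=2$. Then $M+2$ has eigenvalues $m+3$ on $a_1$ and $3-m$ on $b_2$, and scalar $S$ rescale any surviving $w$. This gives M11. If $\lambda=0$, set $m=1$. Then $w$ can be removed and $t/\gamma$ is an invariant, which gives M12.

## §6 The triples with two independent roots

Let $\mathfrak s_2\times\mathfrak s_2$ have basis $x_1,y_1,x_2,y_2$ with $[x_i,y_i]=y_i$. An entry $\rho$ below denotes the triple of the bialgebra $\mathfrak g_-=\mathfrak s_2\times\mathfrak s_2$ with cobracket $v\mapsto\operatorname{ad}_v\rho$.

| | Data | Parameters |
|---|---|---|
| D1\* | $\rho=0$, $\ y_1y_2$, $\ (\alpha x_1+\beta x_2)y_1$, $\ (x_1+y_2)y_1$, $\ (x_1+x_2)(y_1+y_2)$ | $[\alpha:\beta]\in\mathbb P^1$ |
| D2 | $\rho=tx_1x_2$ ($t\neq0$), $\ x_1y_1+x_2y_2+ty_1y_2$ | $t\sim-t$ |
| D3 | $\Omega=pX+qY+pq(\varepsilon a_i+\varepsilon'b_j)$ | $X,Y\in gl(W_+)$ diagonal and independent, each up to scale; $\varepsilon Xa_i=\varepsilon'Yb_j=0$; all up to $1\leftrightarrow2$ |
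| D4\* | $\Omega=p(k+f+\nu h)+qh+\varepsilon pqa_2$ | $\varepsilon=0$, $\nu\sim-\nu$; or $\varepsilon=\nu=1$ |

**Table 3** *Triples of type D*

### The argument behind Table 3

Let $Z=\mathbb C\{z_1,z_2\}$ be the centre, and let $K_1,K_2$ be the supports of the two summands of $\Omega$. The pair $\{K_1,K_2\}$ is canonical: the lower central series of $z_2^\perp$ ends in $K_1$, and vice versa. Either $Z$ meets one of $\mathfrak g_\pm$ trivially, or it meets each in a line.

• Case: $Z\cap\mathfrak g_-=0$.

The graph of an anti-isometry $K_1\to K_2$ meets $Z$. So by Lemma 2.3, $\mathfrak g_-$ meets each $K_i$ in a null line outside $Z$. Each $K_i$ contains two isotropic planes. Let $I$ be the sum of the two planes that do not contain these lines.

Then $I$ is a canonical Lagrangian ideal complementary to $\mathfrak g_-$, and $\mathfrak g_-\cong\mathfrak g/I\cong\mathfrak s_2\times\mathfrak s_2$. Hence $\mathfrak g=\mathfrak g_-\ltimes\mathfrak g_-^*$, and $\mathfrak g_+$ is the graph of a solution $\rho\in\bigwedge^2\mathfrak g_-$ of the classical Yang–Baxter equation.

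Such solutions correspond to subalgebras $\mathfrak f\subset\mathfrak g_-$ with a nondegenerate two-cocycle [4]. We need them up to $\operatorname{Aut}\mathfrak g_-$, which is generated by inner automorphisms and the exchange of the factors. If $\mathfrak f=0$, then $\rho=0$.

Let $\dim\mathfrak f=2$, and consider its intersection with $\mathbb C\{y_1,y_2\}$.

- If the intersection is $\mathfrak f$, then $\rho$ rescales to $y_1y_2$.
- If it is zero, $\mathfrak f$ is conjugate to $\mathbb C\{x_1,x_2\}$, and $\rho=tx_1x_2$.
- If it is a line, we may take it to be spanned by $y_1+y_2$ or by $y_1$. In the first case the other generator is conjugate to a multiple of $x_1+x_2$. In the second it is $\alpha x_1+\beta x_2+\gamma y_2$, and $\gamma$ can be removed unless $\beta=0$. Rescaling the $y_i$ fixes the remaining constants.

Let $\dim\mathfrak f=4$. The cocycles are spanned by the exact forms $x_i^*y_i^*$ and by $x_1^*x_2^*$. The first two coefficients must be nonzero and can be normalized. The third is the cohomology class, which is invariant up to sign. Inverting gives the last entry of D2.

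Finally, $Z\cap\mathfrak g_+$ is the annihilator of $\mathfrak f+\mathbb C\{y_1,y_2\}$. It is nonzero exactly in D1, so only those entries have new mirror images.

• Case: $Z=\mathbb C\{p,q\}$.

Now (5.1) holds with $\lambda=0$ and $\Omega_0=0$, and $X,Y$ span a Cartan subalgebra of $so(W)$. The equivalences are those of Section 5, except that $p$ and $q$ rescale independently. We may take the Cartan subalgebra to be $\mathbb C\{h,k'\}$ with $k'\in\mathbb C\{k,e,f\}$.

If $k'\in\mathbb Ck$, then $X$ and $Y$ are diagonal, and (5.3) gives D3. The two possible components of $w$ have $i\neq j$, so they rescale independently.

Otherwise admissibility forces one of $X,Y$ into $\mathbb Ch$. Up to mirror image, $Y=h$ and $X=k+f+\nu h$. Then $Q=W_+/(1+\nu h)W_+$, which gives D4.

Together with Proposition 3.1 and Sections 4 and 5, this proves

THEOREM 6.1. *Every $c{=}12$ $N{=}2$ structure on a complex solvable Lie algebra is isomorphic to exactly one member of the following list: the entries of Tables 1–3, with the stated identifications, and the mirror images of the starred entries.* □

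## §7 The nonsolvable triples

Let $x_+,x_0,x_-$ be the standard basis of $sl(2)$, and let $j$ span the centre of $gl(2)$. For $\kappa\neq0$ put $A=a_3+\kappa b_3$ and $\bar A=a_3-\kappa b_3$. Also put

$$\Theta_\varepsilon=2b_3b_2a_2+b_2a_1a_3+b_3a_1(4\varepsilon a_2-2b_1).$$

| | Data | Parameters |
|---|---|---|
| S1\* | $\mathfrak g_+=gl(2)$, with cobracket $v\mapsto\operatorname{ad}_v\rho$ | $\rho=0$, $jx_0$, $jx_+$, $(x_0+\varepsilon j)x_+$, or $tx_+x_-+\varepsilon jx_0$ with $0\neq t\sim-t$ |
| S2 | $\mathfrak g=sl(3)$, $\mathfrak g_\pm=\mathfrak n_\pm\oplus\ell_\pm$ | metric any nonzero multiple of the Killing form |
| S3 | $a_0b_0A+a_1b_1(\theta\bar A+B)$ | $B=0,a_2,b_2$ (put $t=0$) or $a_2+tb_2$ ($t\neq0$); identification (7.1) |
| S4 | $a_0b_0A+k(a_1+b_2)$ | |
| S5 | $a_0b_0A+\bar AE+kB$ | $B=0,a_1,b_2$ or $a_1+tb_2$ ($t\neq0$) |
| S6 | $(p+q)k+\big(\alpha b_0+(1-\alpha)a_3+t(p+q)\big)E$ | |
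| S7\* | $\Theta_\varepsilon+ua_0a_1b_3+u'b_0a_1b_2+ta_1b_2b_3$ | $\varepsilon=0$: $u,u'\in\{0,1\}$. $\ \varepsilon=1$: $(u,u')=(0,0)$, $(1,0)$, or $(u,1)$ with $u\sim-u$ |

**Table 4** *Nonsolvable triples. Rows S3–S7 display $\Omega$.*

Row S1 and the reductive cases overlap with [7] and [8]. We include proofs for completeness.

### The argument behind Table 4

• Case: one of $\mathfrak g_\pm$ is not solvable.

Up to mirror image, $\mathfrak g_+=gl(2)$. The Casimir of $sl(2)$ is invertible on $\bigwedge^2gl(2)$, so the cobracket comes from a unique $\rho=\rho_y+jx$. Here $x\in sl(2)$, and $\rho_y$ corresponds to $y\in sl(2)\cong\bigwedge^2sl(2)$.

The Schouten square of $\rho$ is invariant exactly when $[x,y]=0$. The orbits of commuting pairs under $\operatorname{Aut}gl(2)=PGL(2)\times\mathbb C^\times$ give S1. The cobracket has a kernel of dimension at least two, so $\mathfrak g_-\not\cong gl(2)$ and the mirror images are new.

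From now on $\mathfrak g_\pm$ are solvable. A simple ideal of $\mathfrak g$ is nondegenerate and splits off orthogonally.

If there is no simple ideal, let $\mathfrak r$ be the radical. The ideal $I=\mathfrak r^\perp\cong(\mathfrak g/\mathfrak r)^*$ is a sum of minimal ideals, which are abelian, so $I\subset\mathfrak r$. Thus $2\dim(\mathfrak g/\mathfrak r)\le\dim\mathfrak g$, and the Levi factor is $sl(2)$. It acts trivially on the orthogonal plane $I^\perp/I$. So $\mathfrak g$ is the orthogonal sum of an abelian plane and $sl(2)[\sigma]$, where $\sigma^2=0$, and $I=\sigma\,sl(2)$.

• Case: $\mathfrak g=sl(3)$.

Each of $\mathfrak g_\pm$ lies in a Borel subalgebra, and so contains its orthogonal complement $\mathfrak n_\pm$. Since $\mathfrak n_+\cap\mathfrak n_-=0$, the Borel subalgebras are opposite. The remaining summands $\ell_\pm$ are the two null lines of the common Cartan subalgebra. The diagram automorphism exchanges these lines, which gives S2.

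• Case: $\mathfrak g$ has an ideal $K_1\cong sl(2)$.

Write $\Omega=\Omega_1+\Omega_2$ according to $\mathfrak g=K_1\oplus K_1^\perp$. The five-dimensional algebra $K_1^\perp$ is solvable or has a simple ideal. In either case $\Omega_2$ is zero or decomposable (see the proof of Proposition 3.1).

The graph in Lemma 2.3(ii) would be a subalgebra $sl(2)$. So both $\Omega_i$ are admissible, and $K_1$ meets $\mathfrak g_\pm$ in two nonorthogonal lines. We may therefore write $\Omega_1=a_0b_0A$, with $\kappa$ an invariant of $K_1$. The remaining freedom is $GL(W_+)$.

Now $\Omega_2=\bar AM+kB$, with $M\in gl(W_+)$ and $B\in W$. It is zero or decomposable exactly when $\det M=0$ and the operator $M$ kills $B$. So $M$ is conjugate to $\theta a_1b_1$ or to $E$. The orbits of its centralizer on $\ker M$ are determined by the vanishing or not of the components $B_\pm\in W_\pm$, and by $t=\langle B_+,B_-\rangle$. This gives S3–S5.

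The ideal $K_1$ is unique unless $\Omega_2$ has rank three. That happens only in S3, when $\kappa'=t-\kappa\theta^2\ne0$. Exchanging the two simple ideals then exchanges $A$ with $A'=\theta\bar A+B$. It preserves $\dim\mathbb C\{A_\pm,A'_\pm\}$, and hence the type of $B$. Since $\langle A'_+,A_-\rangle=-\langle A_+,A'_-\rangle=\kappa\theta$, it induces

$$(\kappa,\theta,t)\sim(\kappa',\,-\kappa\theta/\kappa',\,\kappa t/\kappa')\qquad(\kappa'\neq0).\tag{7.1}$$

• Case: no simple ideal.

The images of $\mathfrak g_\pm$ in $\mathfrak g/I^\perp=sl(2)$ are solvable and span it. Their annihilators are $I\cap\mathfrak g_\pm$.

∘ Subcase: both images are Borel subalgebras.

Take the images to be $\mathbb C\{x_0,x_\pm\}$. A lift of $x_0$ to $\mathfrak g_+$ has generalized eigenspaces in $\mathfrak g$ of dimensions $2,4,2$, and the middle one is abelian. The subalgebra $\mathfrak g_+$ contains the eigenspace for $2$ and is orthogonal to it. So that eigenspace is $[\mathfrak g_+,\mathfrak g_+]$. It has the form $\mathbb C\{x_++\gamma\sigma x_0,\sigma x_+\}$, and similarly for $\mathfrak g_-$.

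Exponentials of $\operatorname{ad}\sigma x_\mp$ remove the two constants $\gamma$ independently. We can thus take $W_\pm=[\mathfrak g_\pm,\mathfrak g_\pm]=\mathbb C\{x_\pm,\sigma x_\pm\}$. Then

$$\Omega=zk+vE,\qquad z,v\in W^\perp,\quad z\in\mathbb C\sigma x_0,\quad\langle z,v\rangle\neq0 .$$

The null vector $z$ lies in neither of $\mathfrak g_\pm$, so we put $z=p+q$. Rescaling $E$ gives $\langle z,v\rangle=1$. Only $\exp(\tau pq)$ still acts on $v$, and a unique $\tau$ makes the coefficients of $p$ and $q$ in $v$ equal. This gives S6.

Conversely, by Witt's theorem an entry of S6 depends, up to isometry, only on $\langle v,v\rangle$. Every value of this number arises from an invariant metric on $sl(2)[\sigma]$, so all the entries occur.

∘ Subcase: one image is a line.

Up to mirror image, the images are $\mathfrak b=\mathbb C\{x_0,x_+\}$ and $\mathbb Cx$. Conjugating by the Borel subgroup gives $x=x_-+\varepsilon x_+$. The stabilizer of $(\mathfrak b,\mathbb Cx)$ consists of the maps $x_\pm\mapsto\gamma^{\pm1}x_\pm$, with $\gamma=\pm1$ if $\varepsilon=1$.

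Choose bases with $I=\mathbb C\{a_1,b_2,b_3\}$ and with $b_1,a_2,a_3$ lying over $x,x_+,x_0$. Since $I^\perp$ is abelian,

$$\Omega=\Theta_\varepsilon+a_0\beta+b_0\beta'+ta_1b_2b_3,\qquad\beta,\beta'\in\textstyle\bigwedge^2I ,$$

where $\Theta_\varepsilon$ encodes the bracket of $sl(2)$. Every such form satisfies (2.1), because every two-form on $sl(2)$ is closed. It is admissible exactly when $\beta'$ has no $b_2b_3$ term.

The unipotent radical of the stabilizer of $I$ in $GL(\mathfrak g_+)$ is generated by the exponentials of $a_0\phi$, $\tau b_0a_1$ and $a_1\phi$, with $\phi\in\mathbb C\{b_2,b_3\}$. The last of these fix $\Omega$, again by closedness. Apart from changing $t$, the first two shift $\beta$ by $\iota_\phi\Theta_\varepsilon$ and $\beta'$ by $\tau\iota_{a_1}\Theta_\varepsilon$, where

$$\iota_{b_2}\Theta_\varepsilon=2b_3b_2+4\varepsilon b_3a_1,\qquad\iota_{b_3}\Theta_\varepsilon=b_2a_1,\qquad\iota_{a_1}\Theta_\varepsilon=-2b_3a_1 .$$

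So unique $\phi$ and $\tau$ achieve $\beta=ua_1b_3$ and $\beta'=u'a_1b_2$. The remaining transformations are $\gamma$ and the rescaling $a_0\mapsto sa_0$. They act by $(u,u',t)\mapsto(s\gamma u,u'/s,t)$, which gives S7.

We have proved

THEOREM 7.2. *Every eight-dimensional complex Manin triple, and hence every four-dimensional complex Lie bialgebra, is represented exactly once among the entries of Tables 1–4, with the stated identifications, and the mirror images of the starred entries. The algebra $\mathfrak g$ is solvable exactly for Tables 1–3.* □

## §8 Conclusions

Theorem 6.1 carries the classification of solvable $N{=}2$ structures from $c{=}9$ to $c{=}12$. Theorem 7.2 removes the solvability hypothesis in dimension eight, although the nonsolvable entries need not have $c{=}12$. The structure constants of each entry can be read from $\Omega$ or $\rho$, and the $N{=}2$ generators then follow from [1, (3.11)–(3.12)].

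The $c{=}9$ structures reappear after adding a two-dimensional abelian triple. By the proof of Proposition 3.1 they are all of type A, so they lie within rows P1 and M1–M3. Types B, C and D first appear at $c{=}12$.

We have not classified real forms. Any real eight-dimensional Manin triple, and any $N{=}2$ structure on a real eight-dimensional Lie algebra, complexifies to exactly one member of our list. The real problems are thereby reduced to classifying the conjugations of these triples which preserve, or respectively exchange, $\mathfrak g_+$ and $\mathfrak g_-$.
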